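\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Ie}{\tilde{I}^{\mathrm{e}}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\inv}{^{-1}}
\newcommand{\simF}[1]{\overset{#1}{\sim}}

\title{Parameterizing Unramified Tori via a Single Apartment}
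\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bG$ be a connected reductive group over a complete discretely valued field with quasi-finite residue field. DeBacker showed that the rational conjugacy classes of unramified tori in $\bG$ are indexed by equivalence classes of elliptic triples $(F,\theta,w)$. We give a short proof of this theorem. After the usual Lang--Steinberg argument, the work takes place in one apartment and consists of two elementary lemmas on reflection groups, each applied twice.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a complete discretely valued field with quasi-finite residue field, for example a nonarchimedean local field. Let $K$ be its maximal unramified extension, $\sigma$ a topological generator of $\mathrm{Gal}(K/k)$, and $\bG$ a connected reductive $k$-group. A Levi factor of a parabolic $K$-subgroup of $\bG$ is an \emph{unramified twisted Levi subgroup} if it is defined over $k$, and the maximal $K$-split torus in its center is then an \emph{unramified torus}.

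DeBacker \cite[Theorem~5.5.4]{D22} put the $\bG(k)$-conjugacy classes of unramified tori in bijection with equivalence classes of elliptic triples $(F,\theta,w)$. Here $F$ is a facet, $\theta$ is a subset of a basis of the root system, and $w$ belongs to the Weyl group of the reductive quotient at $F$. The case $\theta=\emptyset$ is his earlier classification of maximal unramified tori \cite{D06}. We reprove the general result as Theorem~\ref{thm:main}.

The only earlier proof known to us is that of \cite{D22}. It first classifies a larger family of $K$-split $k$-tori by pairs consisting of a facet and a torus over the residue field. This requires lifting such tori, proving that lifts are conjugate, and studying maximal facets in the buildings of their centralizers. It then identifies the pairs that give unramified tori and converts them into triples. A variant for generalized Levi subgroups \cite[\S7.4]{D22} also works with maximal facets in the building of the subgroup, and uses the rational conjugacy of its maximally split tori.

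None of these steps is needed here, and we use no result of \cite{D06} or \cite{D22}. We attach to a triple the affine transformation $\tau=w\inv\sigma$ of a fixed apartment. The triple is elliptic exactly when $F$ is open in the fixed space of $\tau$ and lies on no wall whose gradient is in $\Phi_\theta$, the root subsystem spanned by $\theta$. For elliptic triples, both the equivalence of triples and the rational conjugacy of tori turn out to be conjugacy of the pairs $(\Phi_\theta,\tau)$ under the Iwahori--Weyl group. One lemma on chambers proves both statements.

Several ingredients are borrowed. Recording a torus by $g\inv\sigma(g)$ is classical for finite groups of Lie type \cite[\S3.3]{Carter}. DeBacker and Reeder \cite[\S2]{DR} study maximal unramified tori through affine transformations like $\tau$ and their fixed points; see also \cite{Reeder} and \cite[\S3]{Ivanov}. The two lemmas on reflection groups are forms of familiar arguments. In particular, normalizing a coset representative by a choice of chamber occurs for finite Weyl groups in \cite[\S\S2.2, 6.1]{D22}, and for descent of double cosets in \cite[Remark~9]{HR}. The necessity of our conditions for ellipticity is a Weyl group form of a lemma in \cite[\S5.4]{D22}. Our contribution is the reduction of the whole theorem to these arguments.

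Section~\ref{sec:notation} fixes notation and lists the standard facts that we use. Section~\ref{sec:reflection} contains the two lemmas, and Section~\ref{sec:frames} the Lang--Steinberg argument. In Section~\ref{sec:param} we recall the triples, characterize the elliptic ones, and prove the theorem.

\section{Notation}\label{sec:notation}

\subsection{Groups and roots}
Write $\ff$ for the residue field of $k$ and $\Gamma$ for $\mathrm{Gal}(K/k)$. Our $\sigma$ is the element $\mathrm{Fr}$ of \cite{D22}. Algebraic groups are in bold type and their groups of $K$-points in italics, so $G^\sigma=\bG(k)$. We put ${}^gx=gxg\inv$.

Fix a maximal $K$-split torus $\bA$ of $\bG$ that is defined over $k$ and contains a maximal $k$-split torus. Its centralizer $\bT$ is a torus, because $\bG$ is quasi-split over $K$. Let $T_0$ be the parahoric subgroup of $T$, and put
\[
N=N_G(\bA),\qquad W=N/T,\qquad \tW=N/T_0,\qquad \Phi=\Phi(\bG,\bA).
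\]

Let $\Theta$ be the set of subsets of bases of $\Phi$. For $\theta\in\Theta$, let $\Phi_\theta$ be the subsystem spanned by $\theta$, with Weyl group $W_\theta$. Put $\bA_\theta=(\bigcap_{\alpha\in\theta}\ker\alpha)^\circ$ and $\bM_\theta=C_\bG(\bA_\theta)$. Then $\Phi_\theta$ is the set of roots trivial on $\bA_\theta$, and $\bA_\theta$ is the maximal $K$-split torus in the center of $\bM_\theta$. The $\bM_\theta$ are exactly those Levi factors of parabolic $K$-subgroups which contain $\bA$. Hence the unramified tori are the $\sigma$-stable $G$-conjugates of the $\bA_\theta$. Let $\cU$ be the set of their $G^\sigma$-conjugacy classes.

\subsection{The apartment}
Let $\cA$ be the apartment of $\bA$ in the enlarged building of $G$. A \emph{wall} is the zero set of an affine root, and it is a \emph{$\theta$-wall} if the gradient of that affine root lies in $\Phi_\theta$. The group $\tW\rtimes\langle\sigma\rangle$ acts on $\cA$ by affine isometries that permute the walls, and it acts on $\Phi$ through linear parts. The action of $\sigma$ has finite order. We write $\cA^\tau$ for the fixed set of $\tau$. By averaging an orbit, an affine map of finite order fixes a point of any nonempty convex set that it stabilizes.

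A \emph{facet of $\cA^\sigma$} is a nonempty intersection $F$ of $\cA^\sigma$ with a facet of $\cA$. Let $G_F\le G$ be the parahoric subgroup of $F$, and let $E_F$ be the affine span of $F$. A wall that meets $F$ contains $F$, and $E_F$ is the intersection of $\cA^\sigma$ with all such walls.

\subsection{Standard facts}\label{sec:facts}
We use the following four results.

\smallskip\noindent
\textbf{(F1) Reflection groups} \cite[V, \S\S3.2--3.3]{Bourbaki}.
Let $\cH$ be a set of walls that is stable under the reflections in its members, and let $R$ be the group generated by these reflections. We call $R$ a \emph{reflection subgroup}. It determines $\cH$, and its \emph{chambers} are the components of $\cA\smallsetminus\bigcup\cH$. The group $R$ permutes its chambers simply transitively, and every $R$-orbit in $\cA$ meets the closure of a given chamber exactly once. The pointwise fixer in $R$ of a nonempty set is generated by the reflections in the members of $\cH$ containing that set.

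Let $\Waff$, $W_F$, and $R_\theta$ be the reflection subgroups given by all walls, the walls containing $F$, and the $\theta$-walls, respectively. Thus $W_F$ is the fixer in $\Waff$ of any point of $F$, and also the pointwise fixer of $E_F$. Moreover, $E_F$ is the fixed set of $W_F$ in $\cA^\sigma$.

\smallskip\noindent
\textbf{(F2) The Iwahori--Weyl group} \cite[5.2.11--5.2.12]{BT}, \cite{HR}.
For a connected reductive $K$-group $\bL$, let $L^\dagger$ be the subgroup generated by the parahoric subgroups of $L$. It is transitive on the maximal $K$-split tori of $\bL$. The group $G^\dagger$ is generated by $T_0$ and the affine root groups. The normal subgroup $(N\cap G^\dagger)/T_0$ of $\tW$ acts faithfully on $\cA$, and this identifies it with $\Waff$. Under this identification $(N\cap G_F)/T_0=W_F$. Taking linear parts embeds $W_F$ in $W$ as the Weyl group of the reductive quotient at $F$.

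The affine root groups of $\bM_\theta$ are those of $\bG$ with gradient in $\Phi_\theta$. So the alcoves of $\bM_\theta$ in $\cA$ are the chambers of $R_\theta$, and the statements above, applied to $\bM_\theta$, give $(N\cap M_\theta^\dagger)/T_0=R_\theta$.

\smallskip\noindent
\textbf{(F3) Stable alcoves} \cite[5.1.12]{BT}, \cite[1.7, 1.9, Proposition~2.4]{Prasad}.
Every connected reductive $k$-group has a maximal $K$-split torus that is defined over $k$ and contains a maximal $k$-split torus. The apartment of such a torus contains a $\sigma$-stable alcove. (It contains a maximal $\sigma$-stable facet, which is an alcove because reductive $\ff$-groups are quasi-split.)

In particular, every $\sigma$-stable reflection subgroup has a $\sigma$-stable chamber: take the one containing a $\sigma$-stable alcove of $\cA$.

\smallskip\noindent
\textbf{(F4) Lang--Steinberg.}
If $P$ is a $\sigma$-stable parahoric subgroup of a connected reductive $k$-group, then $\coh^1(\Gamma,P)=1$. If the group is a torus, then also $\coh^2(\Gamma,P)=0$.

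We recall the reason. The group $P$ consists of the integral points of a smooth affine model with connected fibers. Over a finite unramified extension of $k$, reduction is surjective, and its kernel is complete for a filtration whose quotients are vector spaces with semilinear Galois action. These quotients have no higher cohomology, so only the special fiber matters. Its $\coh^1$ vanishes by Steinberg's theorem \cite[III, \S2.3]{SerreGC}. In the commutative case its points form the product of a divisible and a torsion $\Gamma$-module, so its $\coh^2$ vanishes by \cite[XIII, \S1, Proposition~2]{SerreLF}.

\section{Two lemmas on reflection subgroups}\label{sec:reflection}

\subsection{Moving a fixed point into \texorpdfstring{$\cA^\sigma$}{the rational apartment}}

\begin{lemma}\label{lem:fold}
Let $R$ be a $\sigma$-stable reflection subgroup, let $\tau\in R\sigma$, and let $x\in\cA^\tau$. Then $nx\in\cA^\sigma$ for some $n\in R$.
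\end{lemma}

\begin{proof}
The orbit $Rx$ is $\sigma$-stable, since $\sigma Rx=R\sigma x=R\tau x=Rx$. By (F3), $R$ has a $\sigma$-stable chamber $D$. The unique point of $Rx\cap\overline{D}$ is therefore fixed by $\sigma$.
\end{proof}

\subsection{From conjugate cosets to conjugate elements}

\begin{lemma}\label{lem:rigid}
Let $R,R'$ be reflection subgroups with chambers $D,D'$. Suppose that $\tau\in\tW\sigma$ stabilizes $R$ and $D$, and that $\tau'\in\tW\sigma$ stabilizes $R'$ and $D'$. If $v\in\tW$ satisfies $vRv\inv=R'$ and $v\tau v\inv\in R'\tau'$, then $u\tau u\inv=\tau'$ for some $u\in R'v$.
\end{lemma}

\begin{proof}
Choose $u\in R'v$ with $uD=D'$. Then $u\tau u\inv\tau'^{-1}$ lies in $R'$ and stabilizes $D'$, so it is trivial.
\end{proof}

\section{Passing between \texorpdfstring{$G$}{G} and the Iwahori--Weyl group}\label{sec:frames}

\subsection{Frames}

\begin{defn}
A \emph{frame} is an element $g\in G$ with $g\inv\sigma(g)\in N$, or equivalently with ${}^g\bA$ defined over $k$. We write $\tau_g$ for the image of $g\inv\sigma(g)\cdot\sigma$ in $\tW\sigma$.
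\end{defn}

Conjugation by $g$ carries the action of $\tau_g$ to that of $\sigma$. In particular, ${}^g\bA_\theta$ is defined over $k$ if and only if $\tau_g\Phi_\theta=\Phi_\theta$. If $\sigma^m$ fixes $g$, then $\tau_g^m=\sigma^m$, so $\tau_g$ acts on $\cA$ with finite order. Multiplying $g$ on the left by an element of $G^\sigma$ does not change $\tau_g$. If $\dot v\in N$ represents $v\in\tW$, then $\tau_{g\dot v\inv}=v\tau_gv\inv$.

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:frames}\leavevmode
\begin{enumerate}
\item If $F$ is a facet of $\cA^\sigma$ and $w\in W_F$, then there is a frame $g\in G_F$ with $\tau_g=w\inv\sigma$.
\item If $g,h$ are frames and $\dot v\in N$ represents an element $v\in\tW$ with $v\tau_gv\inv=\tau_h$, then $h\dot vT_0g\inv$ meets $G^\sigma$. In particular, ${}^g\bA_\theta$ and ${}^h\bA_{v\theta}$ are $G^\sigma$-conjugate for every $\theta\in\Theta$.
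\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $W_F$ is finite, there is a continuous cocycle $c\colon\Gamma\to W_F$ with $c_\sigma=w\inv$. The obstruction to lifting $c$ to $N\cap G_F$ lies in $\coh^2(\Gamma,{}_cT_0)$ \cite[I, \S5.6]{SerreGC}. Here ${}_cT_0$ is the parahoric subgroup of the $k$-torus obtained by twisting $\bT$ by $c$. By (F4) the obstruction vanishes, and the lifted cocycle has the form $\gamma\mapsto g\inv\gamma(g)$ with $g\in G_F$.

(2) The equation $v\tau_gv\inv=\tau_h$ says that $h\inv\sigma(h)\,\sigma(\dot v)\,\sigma(g)\inv g\in\dot vT_0$. So $h\dot vT_0g\inv$ is $\sigma$-stable. It is a coset of ${}^gT_0$, the parahoric subgroup of the $k$-torus ${}^g\bT$, and hence has a $\sigma$-fixed element by (F4).
\end{proof}

Taking $g=h=1$ in (2) shows that $\tW^\sigma=N^\sigma/T_0^\sigma$. This is the group denoted $W^{\mathrm{Fr},\mathrm{aff}}$ in \cite{D22}.

\section{A parameterization of unramified tori}\label{sec:param}

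\subsection{The indexing set}\label{sec:index}
We recall the definitions of \cite[\S\S5.3--5.5]{D22}. Let $\tilde I$ be the set of triples $(F,\theta,w)$ in which $F$ is a facet of $\cA^\sigma$, $\theta\in\Theta$, $w\in W_F$, and $\sigma\Phi_\theta=w\Phi_\theta$. Let $W_{F,\theta}$ be the group $W_F\cap W_\theta$, that is, the group of elements of $W_F$ whose linear part lies in $W_\theta$.

\begin{defn}\label{defn:triples}
Let $(F,\theta,w)\in\tilde I$.
\begin{enumerate}
\item For $(F,\theta',w')\in\tilde I$, write $(\theta',w')\simF{F}(\theta,w)$ if some $n\in W_F$ satisfies $n\Phi_\theta=\Phi_{\theta'}$ and $\sigma(n)wn\inv\in w'W_{F,\theta'}$.
\item For $(F',\theta',w')\in\tilde I$, write $(F',\theta',w')\approx(F,\theta,w)$ if some $m\in\tW^\sigma$ satisfies $E_{mF}=E_{F'}$ and $(\theta',w')\simF{F'}(m\theta,mwm\inv)$. (The first condition gives $W_{mF}=W_{F'}$.)
\item The triple is \emph{elliptic} if there is no $(\theta',w')\simF{F}(\theta,w)$ with $w'$ in a proper $\sigma$-stable parabolic subgroup of $W_F$. These subgroups are the $W_H$, where $H\ne F$ is a facet of $\cA^\sigma$ with $F\subset\overline H$. The set of elliptic triples is $\Ie$.
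\item Let $j(F,\theta,w)\in\cU$ be the class of ${}^g\bA_\theta$, where $g\in G_F$ is such that $\sigma(g)\inv g$ lies in $N$ and represents $w$.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:frames}, an element $g$ as in (4) exists, and $j(F,\theta,w)$ is the class of ${}^g\bA_\theta$ for \emph{any} frame $g$ with $\tau_g=w\inv\sigma$.

\begin{rem}
In \cite{D22} the value of $j$ is described as the class of a lift of the image of ${}^g\bA_\theta$ in the reductive quotient at $F$. The torus ${}^g\bA_\theta$ is itself such a lift, so this is the same map. The meaning given to ``$\sigma$-stable parabolic subgroup'' in (3) is the one used in the proof and the examples of \cite{D22}.
\end{rem}

From now on we write
\[
\tau=w\inv\sigma,\qquad \tau'=w'^{-1}\sigma .
\]
The element $\tau$ stabilizes $\Phi_\theta$ and fixes $E_F$ pointwise. We restate two of the definitions in these terms.

First, $n\tau n\inv=(\sigma(n)wn\inv)\inv\sigma$. So $(\theta',w')\simF{F}(\theta,w)$ holds if and only if, for some $n\in W_F$,
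\begin{equation}\label{eq:sim}
n\Phi_\theta=\Phi_{\theta'}\qquad\text{and}\qquad n\,(W_{F,\theta}\,\tau)\,n\inv=W_{F,\theta'}\,\tau'.
\end{equation}
In particular $\simF{F}$ is an equivalence relation, and it preserves ellipticity.

Second, an element $w'\in W_F$ lies in one of the groups $W_H$ of Definition~\ref{defn:triples}(3) if and only if it fixes a point of $\cA^\sigma\smallsetminus E_F$. Indeed, no such $H$ is contained in $E_F$. Conversely, if $w'$ fixes $y\in\cA^\sigma\smallsetminus E_F$, then it fixes the segment from a point of $F$ to $y$, and this segment enters such an $H$ on leaving $F$.

\subsection{A criterion for ellipticity}

\begin{lemma}\label{lem:WFtheta}
The group $W_{F,\theta}$ is generated by the reflections in the $\theta$-walls that contain $F$.
\end{lemma}

\begin{proof}
These reflections lie in $W_{F,\theta}$. Conversely, if $x\in F$, then $W_{F,\theta}$ fixes $x+X_*(\bA_\theta)\otimes\mathbb{R}$ pointwise. The walls containing this subspace are the $\theta$-walls that contain $F$, so (F1) applies.
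\end{proof}

\begin{lemma}\label{lem:elliptic}
A triple $(F,\theta,w)\in\tilde I$ is elliptic if and only if
\begin{enumerate}
\item[(a)] $\cA^\tau=E_F$, and
\item[(b)] no $\theta$-wall contains $F$.
\end{enumerate}
In this case $W_{F,\theta}=1$.
\end{lemma}

\begin{proof}
Assume (a) and (b). Then $W_{F,\theta}=1$ by Lemma~\ref{lem:WFtheta}. If $(\theta',w')\simF{F}(\theta,w)$, then \eqref{eq:sim} gives $\tau'=n\tau n\inv$ with $n\in W_F$, so $\cA^{\tau'}=nE_F=E_F$. A point of $\cA^\sigma$ fixed by $w'$ is fixed by $\tau'$, and so lies in $E_F$. Hence the triple is elliptic.

Now assume that the triple is elliptic, and let $x\in\cA^\tau$. Lemma~\ref{lem:fold} for $R=W_F$ gives $n\in W_F$ with $nx\in\cA^\sigma$. Put $w'=\sigma(n)wn\inv$, so that $(n\theta,w')\simF{F}(\theta,w)$. The point $nx$ is fixed by $\sigma$ and by $\tau'=n\tau n\inv$, hence by $w'$. Ellipticity forces $nx\in E_F$. Since $n$ fixes $E_F$ pointwise, $x\in E_F$. This proves (a) for every elliptic triple.

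For (b), let $D$ be a chamber of the reflection subgroup $W_{F,\theta}$. As $\tau$ normalizes this group, there is an $r\in W_{F,\theta}$ with $r\tau D=D$. The element $r\tau\in W_F\sigma$ acts with finite order, so it fixes some $y\in D$. The triple $(F,\theta,wr\inv)$ is elliptic by \eqref{eq:sim}, and (a) for this triple gives $y\in E_F$. So a $\theta$-wall containing $F$ would contain $y$. This is impossible, because $y\in D$.
\end{proof}

\subsection{Parameterizing \texorpdfstring{$\cU$}{U}}

\begin{theorem}[DeBacker]\label{thm:main}
The map $j$ induces a bijection $\Ie/{\approx}\;\longrightarrow\;\cU$.
\end{theorem}

\begin{proof}
We begin with surjectivity. Let $\bS$ be an unramified torus and let $\bL=C_\bG(\bS)$. By (F3), $\bL$ has a maximal $K$-split torus, defined over $k$, whose apartment contains a $\sigma$-stable alcove of $\bL$. This torus is maximal $K$-split in $\bG$, so it equals ${}^g\bA$ for a frame $g\in G^\dagger$. Then $\bL={}^g\bM_\theta$ and $\bS={}^g\bA_\theta$ for some $\theta\in\Theta$. By (F2), the element $\tau=\tau_g$ lies in $\Waff\sigma$. It stabilizes $\Phi_\theta$ and a chamber $D$ of $R_\theta$, namely the one that $g$ carries to the $\sigma$-stable alcove.

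Since $\tau$ acts with finite order, $D\cap\cA^\tau$ is a nonempty open subset of $\cA^\tau$. Choose a point $x$ in it such that every wall through $x$ contains $\cA^\tau$. Lemma~\ref{lem:fold} for $R=\Waff$ gives $n\in\Waff$ with $nx\in\cA^\sigma$. After replacing $(g,\theta,\tau,D,x)$ by $(g\dot n\inv,n\theta,n\tau n\inv,nD,nx)$, we may assume that $x\in\cA^\sigma$.

Let $F$ be the facet of $\cA^\sigma$ containing $x$. The element $w=\sigma\tau\inv$ of $\Waff$ fixes $x$, so $w\in W_F$. Thus $(F,\theta,w)\in\tilde I$, and $j(F,\theta,w)$ is the class of $\bS$. By the choice of $x$, the group $W_F$ fixes $\cA^\tau$ pointwise, and hence so does $\sigma=w\tau$. This gives condition (a) of Lemma~\ref{lem:elliptic}. Condition (b) holds because $x\in D$. So the triple is elliptic.

\smallskip
Now let $(F,\theta,w)$ and $(F',\theta',w')$ be elliptic. We finish the proof by showing that the following are equivalent:
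\begin{enumerate}
\item[(i)] $(F',\theta',w')\approx(F,\theta,w)$;
\item[(ii)] some $v\in\tW$ satisfies $v\Phi_\theta=\Phi_{\theta'}$ and $v\tau v\inv=\tau'$;
\item[(iii)] $j(F,\theta,w)=j(F',\theta',w')$.
\end{enumerate}

(i)$\Rightarrow$(ii). Take $m$ as in Definition~\ref{defn:triples}(2). Since $W_{F',\theta'}=1$, equation \eqref{eq:sim} gives $n\in W_{F'}$ that carries $(m\Phi_\theta,m\tau m\inv)$ to $(\Phi_{\theta'},\tau')$. Put $v=nm$.

(ii)$\Rightarrow$(i). Condition (a) gives $vE_F=E_{F'}$. Hence $vW_Fv\inv=W_{F'}$ and
\[
v\sigma v\inv=(vwv\inv)\,\tau'\in W_{F'}\,\sigma .
\]
Both $W_F$ and $W_{F'}$ have $\sigma$-stable chambers. Lemma~\ref{lem:rigid}, applied to these two groups with $\sigma$ in both roles, gives $v=nm$ with $n\in W_{F'}$ and $m\sigma m\inv=\sigma$. So $m\in\tW^\sigma$ and $E_{mF}=n\inv E_{F'}=E_{F'}$. The element $n$ then shows that $(\theta',w')\simF{F'}(m\theta,mwm\inv)$.

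(ii)$\Rightarrow$(iii). This is Lemma~\ref{lem:frames}(2).

(iii)$\Rightarrow$(ii). Choose frames with $\tau_g=\tau$ and $\tau_{g'}=\tau'$. After multiplying $g$ on the left by an element of $G^\sigma$, we have ${}^g\bA_\theta={}^{g'}\bA_{\theta'}$. Let $\bL$ be the centralizer of this torus. Both ${}^g\bA$ and ${}^{g'}\bA$ are maximal $K$-split tori of $\bL$, so $\ell g'=g\dot v\inv$ for some $\ell\in L^\dagger$ and $\dot v\in N$. As $\ell$ centralizes ${}^{g'}\bA_{\theta'}$, the image $v\in\tW$ of $\dot v$ satisfies $v\Phi_\theta=\Phi_{\theta'}$, and therefore $vR_\theta v\inv=R_{\theta'}$.

The group $L^\dagger$ is $\sigma$-stable. So $\tau_{\ell g'}\tau_{g'}\inv$, which is represented by $g'^{-1}\ell\inv\sigma(\ell)g'$, lies in $(N\cap M_{\theta'}^\dagger)/T_0=R_{\theta'}$. That is,
\[
v\tau v\inv=\tau_{\ell g'}\in R_{\theta'}\,\tau'.
\]
By condition (b), $F$ lies in a chamber of $R_\theta$, and $\tau$ stabilizes this chamber because it fixes $F$. Likewise $\tau'$ stabilizes a chamber of $R_{\theta'}$. Lemma~\ref{lem:rigid} gives $u\in R_{\theta'}v$ with $u\tau u\inv=\tau'$, and we still have $u\Phi_\theta=\Phi_{\theta'}$.
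\end{proof}

An unramified torus and its centralizer determine each other, so we also obtain the following.

\begin{cor}
The $G^\sigma$-conjugacy classes of unramified twisted Levi subgroups of $\bG$ are in bijection with $\Ie/{\approx}$. \qed
\end{cor}

\begin{example}
For $\bG=\mathrm{Sp}_4$ the element $\sigma$ acts trivially on $\cA$. It suffices to consider the seven faces of one alcove, and their affine spans are pairwise nonconjugate under $\tW$. We apply Lemma~\ref{lem:elliptic} to each.

At each of the two hyperspecial vertices, (b) forces $\theta=\emptyset$, and (a) allows the Coxeter class and $-1$. At the third vertex $w=-1$, and $\Phi_\theta$ is empty or one of two conjugate pairs of short roots. On each of the three edges $w$ is the reflection in that edge, and $\Phi_\theta$ is empty or the pair of roots orthogonal to the root of $w$. On the open alcove $w=1$, and there are four choices of $\Phi_\theta$ up to conjugacy. This gives $4+2+6+4=16$ classes, in agreement with \cite{D22}.
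\end{example}

\end{document}
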